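# The autotopisms of Latin squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a triple of permutations to be an autotopism of some Latin square. It holds for every order and every cycle structure, and it consists of linear constraints on O(k³) integers, where k is the number of distinct cycle lengths. Under a size hypothesis it reduces to counting and one parity condition. For autotopisms of prime power order we obtain a closed-form classification. We also prove that the largest order of an automorphism of a quasigroup of order n lies between n^{3/2−o(1)} and 3n²/log²n. This gives the first superlinear examples and proves a conjecture of Babai and Seress.

## 1. Introduction

A triple θ = (α₁,α₂,α₃) of permutations of {1,…,n} acts on Latin squares of order n by permuting rows, columns and symbols. It is an *autotopism* of each square that it fixes. Let Atp(n) be the set of triples that fix at least one square. Then (α,α,α) ∈ Atp(n) exactly when α is an automorphism of some quasigroup.

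Mendis and Wanless [10] ask what symmetries a Latin square can have. The basic case, in which the three coordinates are not interchanged, is Question (Q) of Stones, Vojtěchovský and Wanless [12]: *what is Atp(n)?*

**Previous results.** Euler settled the case of three n-cycles, and the case of a trivial component goes back to Sade (see [12]). Wanless [13] settled automorphisms with one nontrivial cycle. Necessary conditions appear in [7, 8, 12], and Falcón [3] determined Atp(n) for n ≤ 11. The strongest classification results are those of [12]. They cover n ≤ 17 and, for general n, automorphisms whose nontrivial cycles either have equal length or number at most three. The paper [10] carries out the corresponding programme for symmetries that interchange coordinates.

Let f(n) be the largest order of an automorphism of a quasigroup of order n. McKay, Wanless and Zhang [9] proved that autotopisms have order at most n²/4 for n ≥ 4, and that f(7034) > 7034. They conjectured that the exponent 2 is best possible. Babai and Seress [1] conjectured that f(n) = o(n²), and noted that no superlinear examples were known.

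### Definitions

Let r_i(a) be the number of a-cycles of α_i, with subscripts read modulo 3. Let k be the number of distinct cycle lengths occurring in θ.

A cycle length a of α_i and a cycle length b of α_{i+1} determine a **block** B. Put

$$m_B=\gcd(a,b),\qquad \lambda_B=r_i(a)\,r_{i+1}(b).$$

The block is a set of λ_B m_B **slots**, labelled by the residues modulo m_B, with each label used λ_B times. Its **level** is lcm(a,b). We write ΣX for the sum of the labels in a set X of slots.

A **type** is a triple t = (a₁,a₂,a₃), where a_i is a cycle length of α_i and

$$\operatorname{lcm}(a_1,a_2)=\operatorname{lcm}(a_2,a_3)=\operatorname{lcm}(a_3,a_1).$$

Put g_t = gcd(a₁,a₂,a₃). A type has three blocks, all at the same level. We write t ∼ B if B is one of them.

A **tile** of type t consists of one slot from each block of t, with label sum 0 modulo g_t. A **tiling** of a level is a partition of all its slots into tiles.

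A **balanced partition** of a level divides each of its blocks B into possibly empty parts X_{t,B}, one for each t ∼ B. For each type t, the three parts must have a common size x_t and total label sum 0 modulo g_t. Every tiling gives a balanced partition. A tiling, however, requires one congruence per tile, whereas a balanced partition requires only one per type.

### Results

**Theorem A.** *There is an absolute constant L₀ such that, for every n and θ, we have θ ∈ Atp(n) if and only if every level L ≥ L₀ has a balanced partition and every level L < L₀ has a tiling.*

*These conditions are a Boolean combination of linear constraints on O(k³) integer unknowns, written out in Section 5. If cycle lengths and multiplicities are given in binary, deciding whether θ ∈ Atp(n) is in NP. It can be done in time 2^{poly(k)}(log n)^{O(1)}, and also in time exp(n^{o(1)}).*

The sizes in a balanced partition satisfy the **counting equations**

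$$\sum_{t\sim B}x_t=|B|\qquad\text{for every block }B.\tag{1}$$

These are the block diagram equations of [12], summed over cycles of equal length. Given a nonnegative integer solution, join two types with positive x_t when they share a block. For a connected component K, put g_K = gcd_{t∈K} g_t and x_K = Σ_{t∈K} x_t. Since x_K is a sum of sizes of blocks of K, it is divisible by g_K. The **parity condition** is that x_K/g_K is even whenever g_K is even.

**Theorem B.** *If θ ∈ Atp(n), then (1) has a nonnegative integer solution satisfying the parity condition. There is an absolute constant C such that the converse holds whenever every block with m_B > 1 has |B| ≥ (2k)^C.*

The next theorem has no size hypothesis. It covers every θ of prime power order.

**Theorem C.** *Suppose that the cycle lengths of θ are totally ordered by divisibility. Let d_i be the shortest cycle length of α_i, and reorder so that d₁ ≥ d₂ ≥ d₃. For each cycle length L of α₁, let n_L and f_L count the points in cycles of α₁ of length L and of length less than L, respectively. Then θ ∈ Atp(n) if and only if all the following hold.*

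1. *α₁ and α₂ have the same cycle structure, and r₃(a) = r₁(a) for all a > d₁.*
2. *f_L ≤ n_L for every L.*
3. *If d₃ is even, then n_L/d₃ is even for every L. If d₁ is even, then n_L/d₁ is even whenever f_L = n_L.*
4. *The cycles of length at most 4 do not form the cycle structure (4·2, 4·2, 4·1²).*

**Theorem D.** *We have n^{3/2−o(1)} ≤ f(n) ≤ 3n²/log²n. The upper bound holds for all n ≥ 2, with natural logarithms.*

## 2. Reduction to tilings

The following is an equivariant form of Hilton's amalgamation method [5].

**Proposition 1.** *θ ∈ Atp(n) if and only if every level has a tiling.*

*Proof.* Identify each a-cycle with ℤ_a, so that θ adds 1. Take an a-cycle of α_i and a b-cycle of α_{i+1}. The θ-orbits of pairs (y_i,y_{i+1}) from these cycles have length lcm(a,b), and are classified by the label y_i − y_{i+1} modulo gcd(a,b). Thus slots may be regarded as orbits of pairs.

In a Latin square, two coordinates of an entry determine the third. If θ fixes the square, each orbit of entries therefore projects bijectively onto three orbits of pairs. Its cycle lengths form a type t, and its three labels sum to 0 modulo g_t. So the orbits of entries give a tiling.

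Conversely, take a tiling of every level and retain only the type and labels of each tile. We assign cycles to the tiles afresh.

Partition the cycles of each α_i into *groups*, initially by length. Each tile is assigned one group from each permutation. We maintain the following property: for groups U of α_i and V of α_{i+1}, each label occurs in the corresponding position of exactly |U||V| tiles assigned to U and V.

To split a group U, form a bipartite multigraph whose edges are the tiles assigned to U. A tile joins (V,u) to (W,w), where V and W are its other groups and u and w are its labels in the two positions involving U. These vertices have degrees |U||V| and |U||W|. Split every vertex into vertices of degree |U|. By König's edge-colouring theorem, we can properly colour the resulting graph with the cycles in U. Each colour then occurs |V| times at (V,u) and |W| times at (W,w). So replacing U by its individual cycles preserves the property.

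Eventually every tile is assigned three cycles. Since g_t is the gcd of the three block moduli, its labels lift to integers u₁,u₂,u₃ with sum 0. On the assigned cycles, take the orbit of (u₁+u₂,u₂,0). Because t is a type, this orbit projects bijectively onto the three orbits of pairs with labels u₁,u₂,u₃. Together these orbits cover every pair exactly once, so they form a θ-invariant Latin square. ∎

## 3. Matching random multisets

Call three multisets in ℤ_g **balanced** if they have equal size and total sum 0. Call them **matchable** if they can be partitioned into zero-sum triples, each containing one element from each multiset. We apply the same words to sets of slots by reducing labels modulo g.

We use three known theorems.

**(H)** (M. Hall [4].) If A is a multiset of g elements of ℤ_g with sum 0, then (A,ℤ_g,ℤ_g) is matchable.

**(EGZ)** (Erdős, Ginzburg and Ziv [2].) Every multiset of 2g−1 elements of ℤ_g contains g elements with sum 0.

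**(MP)** (Müyesser and Pokrovskiy [11, Theorem 1.1], for cyclic groups.) There are absolute constants κ, M > 0 with the following property. Let p ≥ g^{−κ}, and form R₁,R₂,R₃ ⊆ ℤ_g by including each element in each set independently with probability p. With probability tending to 1 as g → ∞, every balanced triple of sets X_i ⊆ ℤ_g satisfying

$$\sum_i|X_i\triangle R_i|\le p^Mg/(\log g)^M$$

is matchable.

We need an extension of (MP) to multisets, including the case of small g.

**Lemma 2.** *Three balanced multisets of size x in ℤ_g are matchable if each contains every residue at least 2x/(3g)+7 times.*

*Proof.* Write x = 3qg+e with 1 ≤ e ≤ 3g. Remove the triples (u,u,−2u) for u = 1,…,e−1. Then remove the triple whose entries are the sums of the three remaining multisets. All these triples have sum 0, and they use each residue at most seven times in each multiset.

The i-th multiset now has size 3qg and sum 0, and it contains 2q copies of ℤ_g. Two copies of ℤ_g have sum 0, so the remainder A_i has size qg and sum 0. By (EGZ), A_i splits into q zero-sum multisets of size g. By (H), each can be matched with one copy of ℤ_g from each of the other two coordinates. This uses all the copies. ∎

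**Lemma 3.** *Let 0 < ε ≤ 1/3. For every sufficiently small η > 0 there is x₀ such that the following holds. Let B₁,B₂,B₃ be blocks whose moduli are divisible by g, and let x be an integer with*

$$\max(x_0,g^{1-\eta})\le x\le\min_i|B_i|.$$

*Form Y_i ⊆ B_i by including slots independently with probability x/|B_i|. Independently call each included slot* spare *with probability 1/10, and* core *otherwise.*

*Then, with probability at least 1−1/x, every balanced triple X_i ⊆ B_i of size x is matchable, provided that for each i we have |X_i△Y_i| ≤ x^{1−ε} and X_i omits at most x^{η/2} core slots.*

*Proof.* First suppose g ≤ x^{1−η}. By Chernoff's inequality, with the required probability every Y_i has at least 0.8x/g core slots in every residue class. Since 0.8x/g − x^{η/2} ≥ 2x/(3g)+7, Lemma 2 applies.

Otherwise x^{1−η} < g ≤ x^{1+2η}. Put

$$s=\lceil x^{2\eta}\rceil,\qquad p=\frac{x}{gs}\ge x^{-5\eta},\qquad W=x^{1-\varepsilon/4}.$$

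For small η and large x we have p ≥ g^{−κ}, and both p^M g/(log g)^M and p²g exceed 2W.

We split Y_i into s sets R_i^1,…,R_i^s ⊆ ℤ_g. If a residue occurs c times in Y_i, put it into a uniformly random collection of min(c,s) of these sets, independently of all other choices. The variable c is binomial with mean x/g < x^η, so P(c ≥ h) ≤ 2^{−h} for h ≥ s. Thus, except with probability 3g2^{−s}, the sets account for all the slots. Moreover, for each j, the triple (R_1^j,R_2^j,R_3^j) is within total variation distance 3g2^{−s} of the random triple in (MP).

We claim that, with probability at least 1−1/x, all slots are accounted for and the following hold for every j.

- (a) Every balanced triple of sets within total symmetric difference W of (R_1^j,R_2^j,R_3^j) is matchable.
- (b) Each |R_i^j| is within x^{2/3} of pg.
- (c) For i ≠ i′, each residue has at least W representations as a sum of an element of R_i^j and an element of R_{i′}^j.

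For (b) and (c), use Chernoff's inequality. For (a), the triples satisfying the conclusion of (MP) have probability at least 1/2 in a product space with 3g coordinates. By the bounded differences inequality, a random triple is within Hamming distance x^{2/3} ≤ W of one of them, except with probability 2exp(−x^{4/3}/(6g)). Any such triple satisfies (a). A union bound proves the claim.

Now let X₁,X₂,X₃ be given. Delete the slots of Y_i∖X_i from the sets R_i^j, and put the slots of X_i∖Y_i in a pool.

For each j ≥ 2, move slots from the j-th triple of sets to the pool until its three sizes agree. By (b), this moves O(x^{1−ε}) slots. By (c), we can move one further slot from each set so that the remaining total sum is 0. What remains of the j-th triple is matchable by (a).

The pool has O(sx^{1−ε}) = o(W) slots. By (c), we can greedily complete each to a zero-sum triple using two unused slots from the first triple of sets. What remains of that first triple is balanced, because everything else has been partitioned into zero-sum triples. It is matchable by (a). ∎

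## 4. From balanced partitions to tilings

We repeatedly use the following observation.

**Pairing fact.** For any σ ∈ ℤ_{m_B}, all but at most two slots of B can be partitioned into pairs with label sum σ.

Indeed, pair slots labelled u with slots labelled σ−u. At most two labels satisfy 2u = σ, and each leaves at most one slot over.

**Proposition 4.** *There is an absolute constant C₁ with the following property. Suppose that a level has at most Δ types, where Δ ≥ 2, and that each of its types with g_t > 1 has a block of size at least Δ^{C₁}. If the level has a balanced partition, then it has a tiling.*

*Proof.* Fix a balanced partition, with part sizes x_t and part sums σ_{t,B} ∈ ℤ_{m_B}. Discard the types with x_t = 0. We construct a new partition (X_{t,B}), with the same sizes and sums, in which the three parts of every type are matchable.

**Constants.** Fix η ≤ 1/3 valid in Lemma 3 for ε = 1/3. Fix η′ ≤ η valid for ε = η/2. Put H = Δ^{C₀} and C₁ = 3C₀/η, where C₀ is sufficiently large in terms of η and η′. Thus H is large, and Δ is an arbitrarily small fixed power of H.

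**Four kinds of type.** Call t

- *big* if x_t ≥ max(H, g_t^{1−η});
- *single* if x_t = 1;
- *sparse* if it is neither big nor single and g_t > H²;
- *minor* if it is neither big nor single and g_t ≤ H².

Call a block *active* if it is a block of some big type. In each active block, choose a type with largest x_t as its *owner*.

In any block with |B| ≥ H, a type with largest x_t satisfies

$$x_t\ge |B|/\Delta\ge |B|^{1-\eta'}\ge g_t^{1-\eta'}.$$

Hence owners are big, and every block of size at least H² is active. In a block of size at least H², every type that is not big has x_t ≤ |B|^{1−η}. This applies to all three blocks of a sparse type.

For each minor type with g_t > 1, choose one of its blocks of size at least H^{3/η} as its *outlet*.

**A random partition.** In each active block B, assign each slot independently to type t with probability x_t/|B|. Let Y_{t,B} be the resulting parts. Independently call each slot spare with probability 1/10, and core otherwise. Let Z_B be the set of spare slots assigned to the owner. Each slot lies in Z_B independently, with probability at least 1/(10Δ).

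With positive probability, all the following hold.

**(P1)** Each |Y_{t,B}| is within max(x_t,H)^{0.6} of x_t. If t is big, then Y_{t,B} contains at least x_t/20 spare slots.

**(P2)** Every big type satisfies the conclusion of Lemma 3 with parameters (1/3,η). Every owner also satisfies it with parameters (η/2,η′).

**(P3)** Let B be active. Let g = 1, or let g = g_t for a type with outlet B. For every ρ ∈ ℤ_g and σ ∈ ℤ_{m_B}, the set Z_B contains more than 3Δ|B|^{1−η} disjoint pairs that have sum σ and contain a label congruent to ρ modulo g.

**(P4)** For each sparse type, at least a fraction 1/(2000Δ³) of all tiles of that type lie in the three sets Z_B.

Property (P1) follows from Chernoff's inequality. Property (P2) follows from Lemma 3, since different blocks are treated independently.

For (P3), the pairing fact supplies at least |B|/(2g)−1 disjoint suitable pairs in B. Each lies in Z_B with probability at least (10Δ)^{−2}, and |B|^η/g ≥ H^η. Chernoff's inequality bounds the failure probability by exp(−|B|^{2/3}) for each of at most (Δ+1)|B|² choices of g, ρ and σ.

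For (P4), the expected fraction is at least (10Δ)^{−3}. Each slot of B lies in a fraction 1/|B| of the tiles, and |B| > H². The bounded differences inequality applies. There are at most Δ types and 3Δ blocks, so a union bound gives all four properties. Fix such an outcome.

**Constructing the parts.** For each type t other than the owner of an active block B, the construction will ensure

$$|X_{t,B}\triangle Y_{t,B}|\le3|B|^{1-\eta}.\tag{2}$$

In particular, at most 3Δ|B|^{1−η} slots of Z_B are ever used by non-owners. So (P3) always supplies an unused pair, or an unused slot with a prescribed residue modulo the relevant g.

*Step 1.* In inactive blocks, keep the original partition. For each single type, keep its original three slots, which form a tile.

*Step 2.* Process the sparse types in turn. Let t have blocks B₁,B₂,B₃. Greedily choose x_t−2 disjoint tiles from unused slots of the sets Z_{B_i}. This is possible by (P4): during this step at most a fraction ΔH^{−η} of each B_i is used, which excludes at most a fraction 3ΔH^{−η} of the tiles.

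Let ρ_i be σ_{t,B_i} minus the sum of the slots just chosen in B_i. Then ρ₁+ρ₂+ρ₃ ≡ 0 modulo g_t. Choose a uniformly random tile (s₁,s₂,s₃) of type t. Choose s_i′ uniformly among the slots of B_i whose label is ρ_i minus the label of s_i. Then (s₁′,s₂′,s₃′) is also a tile.

Each of these six slots is uniform in its block, and P(s_i = s_i′) ≤ 2/|B_i|. So some choice gives six distinct unused slots. Add these two tiles. The parts of t now have the required sizes and sums, and they are matchable.

Steps 1 and 2 use at most 2Δ slots outside Z_B in each active block.

*Step 3.* For each active B, process every non-owner t ∼ B that is either big, or minor and does not have B as its outlet. Delete from Y_{t,B} the at most 2Δ slots already used. Bring its size to x_t−2 by deleting further slots or adding unused slots of Z_B. If t is big, make these further deletions among spare slots. Finally, use (P3) to add a pair that makes the sum σ_{t,B}. By (P1),

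$$|X_{t,B}\triangle Y_{t,B}|\le\max(x_t,H)^{2/3}.\tag{3}$$

*Step 4.* Let t be minor, with outlet B. Its other two parts are now fixed. Pair their slots arbitrarily. Each pair demands one residue modulo g_t to complete it to a tile.

Meet x_t−2 of these demands with unused slots of Z_B. By (P3), choose two more unused slots so that one meets the next demand and the part has sum σ_{t,B}. The last demand is then met automatically, because the three part sums total 0 modulo g_t. So these parts are matchable. The parts of a minor type with g_t = 1 are trivially matchable.

The parts built in Step 3 satisfy (2) by (3). Those built in active blocks in Steps 1, 2 and 4 have x_t ≤ |B|^{1−η}, so they satisfy (2) by (P1).

*Step 5.* Give all remaining slots of each active block B to its owner t. This part automatically has the required size and sum. By (2),

$$|X_{t,B}\triangle Y_{t,B}|\le3\Delta|B|^{1-\eta}\le3\Delta^2x_t^{1-\eta}\le x_t^{1-\eta/2}.\tag{4}$$

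Each part of a big type has lost at most 2Δ ≤ x_t^{η′/2} core slots. By (3), (4) and (P2), the parts of every big type are matchable. This completes the tiling. ∎

## 5. Proofs of Theorems A and B

We first determine which sizes and sums a partition of one block can have.

**Lemma 5.** *Let x₁,…,x_q be positive integers with sum |B| ≥ 6q². Let σ₁,…,σ_q ∈ ℤ_{m_B} have sum ΣB. Then B has a partition with these sizes and sums if and only if no value occurs more than λ_B times among the σ_i with x_i = 1.*

*Proof.* Necessity is clear. For sufficiency, let x_q be largest, so that x_q ≥ 6q. First choose the parts of size 1. For every other i < q, choose two or three unused slots with sum σ_i, according as x_i is even or odd. The pairing fact permits this, since at most 3(q−1) slots are used in total.

Now fix a pairing of B into zero-sum pairs, with at most two slots left over. The untouched pairs cover at least |B|−2−6(q−1) > |B|−x_q slots. Use them to fill the first q−1 parts to their required sizes. The remaining slots form the last part. ∎

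### Proof of Theorem A

Let τ denote the divisor function, so τ(m) = m^{o(1)}. At each prime, the largest valuation among the three entries of a type occurs at least twice. Hence a type t = (a₁,a₂,a₃) at level L satisfies

$$a_1a_2a_3=L^2g_t,\qquad \prod_{B:\,t\sim B}m_B=Lg_t^2.\tag{5}$$

In particular, t has a block of size at least L^{1/3}. The level has at most τ(L)³ types. Choose L₀ so that L^{1/3} ≥ (2τ(L)³)^{C₁} for all L ≥ L₀. Propositions 1 and 4 now give the stated equivalence.

We next write the conditions explicitly. At a level L < L₀, use one nonnegative integer unknown for each type and each zero-sum triple of labels. Require every label in every block B to be used λ_B times. The number of these unknowns is bounded by an absolute constant.

For the other levels, (5) shows that a type t ∼ B is determined by B and g_t. So B has at most τ(m_B) types. Choose an absolute b₀ such that |B| ≥ b₀ implies |B| ≥ 6τ(m_B)². The unknowns are integers x_t ≥ 0 and residues σ_{t,B} ∈ ℤ_{m_B}. They must satisfy (1) and

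$$\sum_{t\sim B}\sigma_{t,B}\equiv\Sigma B\pmod{m_B},\qquad
\sum_{B:\,t\sim B}\sigma_{t,B}\equiv0\pmod{g_t}.\tag{6}$$

In addition, each block must satisfy the appropriate one of the following conditions.

- If |B| ≥ b₀, then σ_{t,B} = 0 whenever x_t = 0, and at most λ_B types with x_t = 1 share any one value of σ_{t,B}.
- If |B| < b₀, then (x_t,σ_{t,B})_{t∼B} is one of the boundedly many lists that arise from partitions of B.

By Lemma 5, these conditions are solvable exactly when the level has a balanced partition. Each congruence becomes a linear equation after adding one unknown. There are O(k³) unknowns in all, and a solution is a certificate of polynomial length.

To decide solvability, branch on whether each x_t is 0, 1 or at least 2. Branch also on the order relations among the σ_{t,B} ∈ [0,m_B) in each block, and on the lists for the small blocks. This gives 2^{poly(k)} integer linear programs. An integer linear program in v variables can be solved in time v^{O(v)} times a polynomial in its length [6], which proves the first time bound.

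For the second bound, reject θ if its order N exceeds n², as we may by [9]. Otherwise k ≤ τ(N) = n^{o(1)}. ∎

### Proof of Theorem B

Fix a nonnegative integer solution of (1), and discard the types with x_t = 0.

**The system (6) is solvable exactly when the parity condition holds.** Its left sides define a homomorphism ∂ of finite abelian groups. A character of the target is specified by elements φ(B), φ(t) ∈ ℚ/ℤ with m_Bφ(B) = 0 and g_tφ(t) = 0. We choose signs so that its composition with ∂ is

$$\sigma\longmapsto\sum_{t\sim B}\bigl(\varphi(B)-\varphi(t)\bigr)\sigma_{t,B}.\tag{7}$$

This vanishes identically exactly when φ is constant on the types and blocks of each component K. The constant is then annihilated by g_K. By duality, (6) is solvable exactly when, for every K, the sum of ΣB over the blocks of K is 0 modulo g_K.

Now ΣB = λ_B m_B(m_B−1)/2. Modulo g_K, this is 0 if g_K is odd and −|B|/2 if g_K is even. The blocks of K have total size 3x_K. So the only requirement is that, for even g_K, the number 3x_K/2 is divisible by g_K. This is the parity condition.

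Together with Proposition 1, this proves necessity. For sufficiency, choose a uniformly random solution σ of (6).

**Claim.** If t and t′ are distinct types of a block B and x_t = x_{t′} = 1, then P(σ_{t,B} = σ_{t′,B}) ≤ 2/m_B.

The difference σ_{t,B}−σ_{t′,B} is uniform on a coset of a subgroup J of ℤ_{m_B}. It suffices to show that every character ξ annihilating J satisfies 2ξ = 0, since then J has index at most 2.

The character σ ↦ ξ(σ_{t,B}−σ_{t′,B}) vanishes on ker ∂, so it has the form (7). Thus φ(t) = φ(B)−ξ and φ(t′) = φ(B)+ξ, while φ agrees across every other incidence of a type and a block. Suppose 2ξ ≠ 0. Then φ(t), φ(t′) and φ(B) are distinct.

Say that B is a row–column block. Put v = φ(t), and let S be the sum of x_s over all types s with φ(s) = v. Recall that |B′|φ(B′) = 0 for every block B′. Grouping the types by their row–symbol blocks gives Sv = 0. Grouping them by their row–column blocks gives Sv = x_t v = v. So φ(t) = 0. Similarly φ(t′) = 0, a contradiction. This proves the claim.

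There are at most 3k² blocks, each with at most k types. The condition on parts of size 1 in Lemma 5 is automatic if λ_B ≥ k. Every other block with m_B > 1 has m_B ≥ (2k)^C/k. For large C, the claim and a union bound give a solution of (6) that satisfies this condition in all such blocks.

Lemma 5 now partitions every block with m_B > 1. Blocks with m_B = 1 can be partitioned arbitrarily with the required sizes. This gives a balanced partition of every level. Apply Proposition 4 with Δ = 2k³, and then Proposition 1. ∎

## 6. Proof of Theorem C

If an autotopism has fixed points in two coordinates, its fixed rows, columns and symbols form a subsquare. A proper subsquare has at most half the order of a square containing it [8, 12]. Apply these facts to the nested subsquares fixed by θ^L, for the cycle lengths L ≥ d₂. They give conditions 1 and 2, which we assume from now on.

Put D = d₁ = d₂. The levels are the cycle lengths L of α₁. Fix one, and put r = n_L/L and Q = r²L.

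### Counting and parity

Suppose L > D. Let B_i be the block formed from the L-cycles of the two permutations other than α_i. It has Q slots. The types are (L,L,L) and those with a single shorter length c, in some position i.

The blocks of such a shorter type are B_i and two blocks that belong to no other type. Each of those two consists of r·r_i(c) copies of ℤ_c. So (1) has a unique solution at this level, and

$$x:=x_{(L,L,L)}=r(n_L-f_L).$$

If L = D, the types are (D,D,c) with c ≤ D. They share the block B₃, and their other blocks have the description just given.

If L = D or x > 0, there is one component, with g_K = d₃ and x_K = r(n_L+2f_L). Otherwise there are three components, with g_K = d_i and x_K = rn_L. Since d_i divides f_L and r divides n_L/d_i, the parity condition is exactly condition 3.

Condition 4 is also necessary. In the excluded structure, level 4 has two tiles of type (4,4,4). In each of B₁ and B₂, the two labels not used by these tiles must have even sum. So the two labels that they do use differ by 2. The tiles would then have the same label in B₃, which is impossible.

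### Reduction to packets

Now assume all four conditions. Call c slots with sum 0 modulo c a *c-packet*. By (H), a c-packet can be matched with two copies of ℤ_c. So, for L > D, it suffices to choose x disjoint tiles of type (L,L,L) and to partition the unused set U_i ⊆ B_i into packets. We need r packets of size c for each c-cycle of α_i with c < L.

Call a packet *short* if c ≤ D, and *long* otherwise. The short packets required in B_i have total size w = rn_D, a positive multiple of D.

**Any w slots with sum 0 modulo d_i can be partitioned into the required short packets.** Extract packets in decreasing order of size. The number of remaining slots is always a multiple of the current size c. It is therefore at least 2c, and (EGZ) applies, until only one packet remains. That packet has size d_i, and its sum is automatically correct.

Identify B_i with ℤ_Q, taking labels by reduction modulo L. Let ω ∈ {0,D/2} be the residue of Q(Q−1)/2 modulo D. Condition 3 gives ω ≡ 0 modulo d₃. The preceding paragraph, applied to all of B₃, therefore tiles level D.

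Now let L > D. **It suffices that each U_i has sum 0 modulo d_i and contains a cyclic interval of length |U_i|−1.** To see this, cut out disjoint intervals with the sizes of the long packets, leaving w ≥ 1 other slots. An interval of length c is a complete residue system modulo c. We can therefore turn it into a c-packet by exchanging a suitable one of its slots with one of the w other slots. Do this for each interval in turn. The final w slots have sum 0 modulo d_i, and so form the short packets.

### Choosing the tiles of type (L,L,L)

We use the standard array M_h of zero-sum integer triples

$$(j,\ j-h,\ h-2j)\quad(0\le j\le h),$$
$$(j,\ j+h+1,\ -h-1-2j)\quad(-h\le j<0).$$

Each coordinate runs through [−h,h] exactly once. Note that D divides x and that x < Q.

If x = 0, condition 3 gives ω ≡ 0 modulo every d_i, so we are done. If x = 2h+1, then D is odd and ω = 0, so M_h works.

Suppose x = 2h > 0. Deleting a triple (u₁,u₂,u₃) from M_h leaves unused sets with ΣU_i ≡ ω+u_i modulo D. We may permute the coordinates of M_h. So it suffices to find a triple congruent to a permutation of (ω,ω,0) modulo D. If h ≡ 0 modulo D, take j = ω. If h ≡ ω = D/2, take j = 0.

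It remains to treat the case where D is even, h ≡ D/2 modulo D, and ω = 0. Here Q is even.

*Suppose Q−x > 2.* For b = 1,…,h, take the two triples ±(a,−b,b−a), where

$$a=\begin{cases}h+2-b,&b\le\lceil h/2\rceil,\\ h+1-b,&b>\lceil h/2\rceil.\end{cases}$$

In each coordinate, different values of b give different absolute values in [1,h+1]. For the third coordinate, this uses the fact that the two cases give opposite parities. Since h+1 < Q/2, these are 2h disjoint tiles.

Each U_i consists of 0, Q/2 and pairs {y,−y}, and has sum 0 modulo D. Long packets have even size, so we can form them from these pairs. There are enough pairs because w ≥ 2. The remaining w slots form the short packets.

*Suppose Q−x = 2.* Since Q−x = rf_L, we have r = 1 and D = f_L = 2. Also h is odd. If h ≥ 3, the triple of M_h with j = −2 has all entries even, so we may delete it. If h = 1, then L = 4, and the cycles of length at most 4 form (4·2,4·2,4·2) or (4·2,4·2,4·1²). Conditions 3 and 4 exclude these cases. ∎

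**Remark.** The structure (4·2,4·2,4·1²) has a balanced partition: give type (4,4,4) the parts {0,2}, {0,2} and {1,3}. So small levels do need separate treatment in Theorem A, and Theorem B does need a size hypothesis.

## 7. Proof of Theorem D

### The lower bound

The Kneser graph KG(v,i) has as vertices the i-subsets of a v-set, with two subsets adjacent when they are disjoint.

**Lemma 6.** *Let i ≥ 1 and v ≥ 3i+2. The matrix whose rows are the edges of KG(v,i), whose columns are its triangles, and whose entries record incidence, has full row rank over ℚ.*

*Proof.* Suppose that a function ψ on the edges sums to 0 on every triangle. Take vertices Z and Z′ with |Z∪Z′| = i+1. For X disjoint from Z∪Z′, put d(X) = ψ(XZ)−ψ(XZ′). For disjoint such X and Y, the triangles XYZ and XYZ′ give d(X) = −d(Y).

These vertices X form KG(v−i−1,i), which is connected and not bipartite because v−i−1 ≥ 2i+1. So d = 0. Changing Z one element at a time now shows that all edges at any given vertex have the same value. By connectivity ψ is constant, and hence zero. ∎

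Fix j ≥ 1, and put e = 2j+2 and b = $\binom{3j+2}{j}$. We shall choose a small δ > 0 and a positive integer r, both depending only on j. For every large integer P, the prime number theorem supplies distinct odd primes p₁,…,p_{3j+2} in [P,(1+δ)P]. For each j-subset X of their indices, put

$$a_X=\prod_{l\notin X}p_l.$$

Let α have r cycles of each length a_X, together with F fixed points, where 0 ≤ F ≤ rP^e. Its order is the product of all the primes, which is at least P^{3j+2}.

We apply Theorem B to (α,α,α). We have k ≤ b+1, and every block with m_B > 1 has size at least P. All cycle lengths are odd, so the parity condition is vacuous. It remains to solve (1).

For each a = a_X, give weight r²a−rF to (a,a,a). If F > 0, also give weight rF to each ordering of (a,a,1), and weight F² to (1,1,1). This satisfies (1) for all blocks except those with lengths a_X and a_Y, where X ≠ Y.

The triple (a_X,a_Y,a_Z) is a type exactly when X∩Y = Y∩Z = Z∩X. Fix a set S of j−i indices, where 1 ≤ i ≤ j. The pairs with X∩Y = S form the edges of a copy of KG(2j+2+i,i), whose triangles give types. Lemma 6 applies to this graph.

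Give the edge XY the weight gcd(a_X,a_Y). This is a product of e−i primes, so it lies between P^{e−i} and (1+δ)^e P^{e−i}. Let **w** be the vector of edge weights. Let R be a fixed rational right inverse of the incidence matrix, and let T be the number of triangles on each edge. The triangle weights

$$\mathbf y=\frac{P^{e-i}}{T}\mathbf 1+R\bigl(\mathbf w-P^{e-i}\mathbf 1\bigr)$$

sum to the prescribed weight on every edge. They are positive when δ is small enough. Their denominators divide a fixed integer depending only on j, which we take as r.

Give all six orderings of each triangle r² times its weight in **y**. Doing this for every S solves the remaining equations in (1). Hence α is an automorphism of a quasigroup.

Decrease δ so that b(1+δ)^e ≤ b+1/2. By varying F, we obtain every order n with

$$r(b+\tfrac12)P^e\le n\le r(b+1)P^e.$$

For large P, consecutive such intervals overlap. So f(n) ≥ c_j n^{(3j+2)/(2j+2)} for some c_j > 0 and all large n. Since j is arbitrary, f(n) ≥ n^{3/2−o(1)}.

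### The upper bound

We use the logarithmic weighting of prime powers from [1], but apply it to pairs of points.

Let α be an automorphism of order N > 1 of a quasigroup of order n. Write N as a product of powers q of distinct primes, and give q the weight log q/log N. These weights define a probability measure μ.

For a point x, let S(x) be the set of those q that divide the length of the cycle through x. Write the longest cycle length as ℓ = N^{1/2+ε}. Then μ(S(x)) ≤ 1/2+ε for every x.

If q is a power of p, the points x with q ∉ S(x) are exactly the fixed points of α^{N/p}. They form a proper subquasigroup or the empty set. This has two consequences. First, the proportion ρ_q of points y with q ∈ S(y) is at least 1/2. Second, if two of x, y and xy lie in that subquasigroup, then so does the third. Hence

$$S(x)\triangle S(y)\subseteq S(xy).\tag{8}$$

Fix x in a longest cycle and choose y uniformly at random. Each q lies in S(x)△S(y) with probability ρ_q or 1−ρ_q, and thus with probability at least 1−ρ_q. Therefore

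$$\mathbb E\,\mu\bigl(S(x)\triangle S(y)\bigr)\ge1-\mathbb E\,\mu(S(y))\ge\tfrac12-\varepsilon.$$

By (8), the quantity being averaged is always at most 1/2+ε. It is zero when y lies in the cycle of x. So

$$\tfrac12-\varepsilon\le(1-\ell/n)(\tfrac12+\varepsilon).$$

It follows that ε > 0 and ℓ ≤ 4εn. Since exp(z)/z ≥ exp(1) for z > 0,

$$n\ge\frac{N^{1/2+\varepsilon}}{4\varepsilon}\ge\frac{\exp(1)}4\sqrt N\,\log N.$$

Thus N log²N ≤ 3n². This gives the claimed bound when N ≥ n, and the bound is immediate when N < n. ∎

## 8. What remains open

The constants L₀ and C come from (MP), and we have not computed them. We do not know whether counting and parity alone suffice at every sufficiently large level. For the autoparatopisms of [10] that interchange coordinates, our results give necessary conditions, through their squares or cubes, but not a characterisation. Theorem D leaves open the conjecture of McKay, Wanless and Zhang that, for every ε > 0, we have f(n) > n^{2−ε} infinitely often.
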